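\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amscd,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\Shv}{\on{Shv}}
\newcommand{\Tr}{\on{Tr}}
\newcommand{\Fix}{\on{Fix}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\LT}{\on{LT}^{\on{true}}}
\newcommand{\Ex}{\on{Ex}}
\newcommand{\spe}{\on{sp}}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\pol}{\on{pol}}
\newcommand{\res}{\on{res}}
\newcommand{\dlog}{\on{dlog}}
\newcommand{\ren}{\on{ren}}
\newcommand{\op}{\on{op}}
\newcommand{\red}{\on{red}}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Dt}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\sm}{\smallsetminus}
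\newcommand{\wt}{\widetilde}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[True local terms and arbitrary pullbacks]{True local terms and arbitrary pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaitsgory and Varshavsky proved that true local terms commute with restriction to a closed substack near which the correspondence is contracting, and expected that the absence of almost fixed points is enough. We prove this, with the closed embedding replaced by an arbitrary morphism of Artin stacks. The criterion is that the eigenvalues of the correspondence on the intrinsic normal cone form a finite set not containing $1$.

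No weaker condition on this set suffices. In particular, transversality alone is not enough: when the eigenvalues vary there is a defect, which we express through the polylogarithm.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\begin{Emp}
{\bf True local terms.} We work over an algebraically closed field $k$, with coefficients in $\La=\overline{\mathbb Q}_\ell$, and follow the notation of \cite{GV}.

\smallskip

(a) A correspondence $c=(c_l,c_r):C\to X\times X$ of Artin stacks of finite presentation defines an endofunctor $[c]=(c_l)_*c_r^!$ of the category $\Shv(X)^{\ren}$, the ind-completion of the constructible derived category. Gaitsgory and Varshavsky constructed the {\em true local terms} map
\[
\LT_c:\Tr(\Shv(X)^{\ren},[c])\to\Gamma(\Fix(c),\om),\qquad \Fix(c)=C\times_{X\times X}X,
\]
where $\om$ is the dualizing complex.

\smallskip

(b) A morphism of correspondences $[f]=(f,g):c\to d$ is a commutative diagram
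\[
\begin{CD}
X @<c_l<< C @>c_r>> X\\
@VfVV @VgVV @VVfV\\
Y @<d_l<< D @>d_r>> Y.
\end{CD}
\]
It induces a morphism $g_\Dt:\Fix(c)\to\Fix(d)$. We call $[f]$ {\em Cartesian} if the right square is Cartesian. In this case, whatever $f$ is, the functor $f^*$ induces a map \cite[3.6]{GV}
\[
\Tr([f]^*):\Tr(\Shv(Y)^{\ren},[d])\to\Tr(\Shv(X)^{\ren},[c]).
\]
\end{Emp}

\begin{Emp}
{\bf Earlier work.}

\smallskip

(a) By the main theorem of \cite{GV} (Theorem~0.4 there), true local terms commute with proper safe pushforwards, and with pullbacks in two cases. In the first, $f$ and $g$ are smooth of equal relative dimension and $g_\Dt$ is \'etale. In the second, $[f]$ is Cartesian, $f$ is a closed embedding, and $d$ is contracting near $X$. In \cite[Remark~5.5]{GV} it is expected that ``contracting'' can be weakened to ``having no almost fixed points in the punctured tubular neighborhood''.

\smallskip

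(b) For a cohomological correspondence of degree zero on a scheme, this weaker hypothesis was shown to suffice by Varshavsky \cite[Theorem~4.10]{Va2}, extending \cite{Va1}. The other results for stacks or motives known to us \cite{FYZ,FK,Jin,Wa} concern smooth morphisms or the contracting case. In topology, conditions on normal eigenvalues appear in \cite{GM,IMT}.

\smallskip

(c) One would like a pullback theorem in which $f$ is arbitrary and transversality is the only hypothesis. We show that $f$ can indeed be arbitrary, that transversality is not sufficient, and what has to be added.
\end{Emp}

\begin{Emp}\label{E:eigen}
{\bf Normal eigenvalues.} Let $[f]:c\to d$ be Cartesian and let $y\in\Fix(c)(k)$.

\smallskip

(a) Denote by $N_{g,y}$ and $N_{f,y}$ the duals of $H^{-1}$ of the derived fibers at $y$ of the cotangent complexes $L_g$ and $L_f$. The points of the intrinsic normal cone of $g$ over $y$, up to isomorphism, form a closed cone $E_y\subseteq N_{g,y}$. The two legs of $[f]$ induce linear maps $n_l,n_r:N_{g,y}\to N_{f,y}$, and $n_r$ is injective.

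\smallskip

(b) We call $\lambda\in k$ a {\em normal eigenvalue} at $y$ if $n_l(v)=\lambda n_r(v)$ for some nonzero $v\in E_y$. For an open substack $B\subseteq\Fix(c)$, let $\Sp(B)\subseteq k$ be the set of all normal eigenvalues at points of $B$. By Proposition~\ref{P:fixed}(a) and Chevalley's theorem, this set is finite or cofinite.

\smallskip

(c) If $f$ is smooth, then $\Sp(B)=\emptyset$. If $f$ is a closed embedding, then $E_y$ is a fiber of the usual normal cone, and in the contracting case $\Sp(B)\subseteq\{0\}$. By {\em transversality} we mean the condition $1\notin\Sp(B)$.
\end{Emp}

\begin{Thm}\label{T:main}
Let $[f]:c\to d$ be a Cartesian morphism of correspondences, with $f$ arbitrary. Let $B\subseteq\Fix(c)$ be an open substack such that $1\notin\Sp(B)$.

\smallskip

\noindent{\em(a)} There is a natural pullback map $g_\Dt^*:\Gamma(\Fix(d),\om)\to\Gamma(B,\om)$. If $g_\Dt|_B$ is unramified, for example if $f$ is a closed embedding, then $g_\Dt|_B$ is \'etale on reduced stacks and $g_\Dt^*$ is the usual \'etale pullback.

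\smallskip

\noindent{\em(b)} If $\Sp(B)$ is finite, then the following square is homotopy commutative:
\begin{equation}\label{Eq:main}
\begin{CD}
\Tr(\Shv(Y)^{\ren},[d]) @>\LT_d>> \Gamma(\Fix(d),\om)\\
@V\Tr([f]^*)VV @VVg_\Dt^*V\\
\Tr(\Shv(X)^{\ren},[c]) @>\LT_c|_B>> \Gamma(B,\om).
\end{CD}
\end{equation}

\noindent{\em(c)} Even if $\Sp(B)$ is infinite, the square commutes on $H^n$ for all $n\le-2\dim B$.
\end{Thm}

\begin{Emp}
{\bf The defect.} Parts (b) and (c) follow from a formula for the failure of \eqref{Eq:main} to commute. Let $t$ be the coordinate on $\A^1$, and put
\[
\Sigma=\{(y,t)\in B\times\A^1\mid t\ne0\text{ and }t^{-1}\text{ is a normal eigenvalue at }y\}.
\]
This is a closed substack, with projection $\pi:\Sigma\to B$. A tame local system $\cL$ on $\Gm$ and a vector $v\in\cL_1$ define a {\em polylogarithm class} $\pol_v$ (see \ref{E:pol}). For $\cL=\La$ and $v=1$, its pullback to $\Sigma$ is $\pm\dlog(1-\lambda)$, where $\lambda=t^{-1}$ is the eigenvalue and $\dlog$ denotes the Kummer class.
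\end{Emp}

\begin{Thm}\label{T:defect}
In the situation of Theorem~\ref{T:main}, let $x\in H^n\Tr(\Shv(Y)^{\ren},[d])$. Then
\[
g_\Dt^*\LT_d(x)-\LT_c(\Tr([f]^*)x)|_B=\pi_!(\pol_v\cap\rho).
\]
Here the pair $(\cL,v)$ and the class $\rho\in H^{n-1}(\Sigma,t^*\cL^\vee\otimes\om_\Sigma)$ are constructed from $x$ in \ref{E:family}. The class $\rho$ is the residue along $\Sigma$ of the local terms of the rescaled correspondences on the normal cone.
\end{Thm}

The defect does occur, and the condition on $\Sp(B)$ in Theorem~\ref{T:main}(b) is the best possible.

\begin{Thm}\label{T:sharp}
Let $\cS\subseteq k$ be a finite or cofinite subset which is infinite or contains $1$. There is a Cartesian morphism $[f]:c\to d$, where $f$ is the embedding $\{0\}\to\A^1$ and $D$ is a smooth scheme, with the following properties: $g_\Dt$ is an open embedding on reduced schemes, $\Sp(\Fix(c))=\cS$, and \eqref{Eq:main} does not commute for $B=\Fix(c)$ and the usual restriction map $g_\Dt^*$.

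If $1\notin\cS$, one can arrange that $g_\Dt$ is an isomorphism, that $\Fix(c)$ is the open curve $\cS\subseteq\A^1$, and that the defect of a suitable class is $\pm\dlog(1-\lambda)\in H^{-1}(\cS,\om)$. Thus the bound in Theorem~\ref{T:main}(c) is sharp as well.
\end{Thm}

\begin{Cor}\label{C:main}\hfill

\noindent{\em(a)} Let $Z\subseteq X$ be a closed $c$-invariant substack such that $c$ has no almost fixed points in the punctured tubular neighborhood of $Z$. Then true local terms commute with $*$-restriction to $Z$.

\smallskip

\noindent{\em(b)} In the situation of (a), let $U=X\sm Z$, and let $[f]:c\to d$ be a morphism with $f$ and $g$ proper and safe. Then true local terms commute with the $!$-pushforward along the composition $c|_U\to c\to d$.

\smallskip

\noindent{\em(c)} If $B$ is universally closed over $k$, then $1\notin\Sp(B)$ alone implies that \eqref{Eq:main} commutes.

\smallskip

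\noindent{\em(d)} Let $k=\overline{\mathbb F}_q$, and let $[f]:c\to d$ be any Cartesian morphism defined over $\mathbb F_q$. Then true local terms for the Frobenius twists $(\on{Fr}\circ c_l,c_r)$ and $(\on{Fr}\circ d_l,d_r)$ commute with $f^*$.
\end{Cor}

\begin{Emp}
{\bf Remarks.}

\smallskip

(a) Corollary~\ref{C:main}(a) is the commutativity expected in \cite[Remark~5.5]{GV}. Corollary~\ref{C:main}(d), applied to identity correspondences and to a rational point $f$, gives the equality of true and naive local terms of Frobenius \cite[Theorem~0.8(a)]{GV} in one step.

\smallskip

(b) If $f$ is safe, then by \cite[Proposition~3.7]{GV} Theorem~\ref{T:main} also holds for $\Shv(-)$ in place of $\Shv(-)^{\ren}$.

\smallskip

(c) For a separated scheme $B$, only the proper connected components contribute to $H^0(B,\om)$. By Corollary~\ref{C:main}(c), the defect is therefore invisible in the setting of \cite{Va2}.

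\smallskip

(d) We prove that a homotopy in \eqref{Eq:main} exists, but do not claim that it is canonical. We do not treat non-Cartesian morphisms, so the non-Cartesian smooth case of \cite[Theorem~0.4(b)]{GV} is not reproved here.
\end{Emp}

\begin{Emp}
{\bf Strategy of the proof.}

\smallskip

(i) A class in the categorical trace need not come from a single sheaf on $Y$. It does come from a constructible complex on $Y\times Y$ built out of exterior products. This reduces the problem to an identity in constructible derived categories.

\smallskip

(ii) We deform $f$ to the zero section of its intrinsic normal cone, and multiply the left leg of the resulting correspondence by $t\in\A^1$. For closed embeddings of schemes, this idea and the use of Verdier's monodromicity theorem come from \cite{Va2}. At $t=0$ the defect vanishes for formal reasons.

\smallskip

(iii) In \cite{Va2} the monodromy is removed by passing to finite coefficients. We keep it as a local system on the $t$-line, and compare $t=0$ with $t=1$ by a residue formula. The poles lie on $\Sigma$, and they contribute nothing if they do not move.
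\end{Emp}

\begin{Emp}
{\bf Plan of the paper.} Section~1 carries out step (i), and Section~2 treats the deformation. In Section~3 we study the fixed points of the rescaled correspondences and prove Theorem~\ref{T:main}(a). Section~4 contains the residue formula. Theorem~\ref{T:defect} and the rest of Theorem~\ref{T:main} are proved in Section~5, and Theorem~\ref{T:sharp} and Corollary~\ref{C:main} in Section~6.
\end{Emp}

\section{Kernels and local terms}

\begin{Emp}\label{E:conv}
{\bf Conventions.}

\smallskip

(a) We trivialize Tate twists. Two maps of complexes of vector spaces are homotopic if and only if they agree on cohomology, so we may argue with one class at a time. When $f$ is not representable, the proofs involve Artin $2$-stacks; for sheaves on these we use the six operations of \cite{LZ}. Categorical traces are only taken for ordinary Artin stacks.

\smallskip

(b) For a Cartesian square
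\begin{equation}\label{Eq:square}
\begin{CD}
P' @>a'>> Q'\\
@Vb'VV @VVbV\\
P @>a>> Q
\end{CD}
\end{equation}
we write $\Ex:b'^*a^!\to a'^!b^*$ for the morphism obtained by adjunction from base change. It is compatible with horizontal and vertical pasting of squares.
\end{Emp}

\begin{Emp}\label{E:kernel}
{\bf Kernels.}

\smallskip

(a) A constructible complex on a product is {\em decomposable} if it lies in the thick subcategory generated by exterior products of constructible complexes. A {\em kernel} on $Y$ is a pair $(K,e)$, where $K$ is decomposable on $Y\times Y$ and $e:\Dt_Y^*K\to\om_Y$.

\smallskip

(b) For a correspondence $d$ on $Y$, put $d^{\op}=(d_r,d_l)$, and let $\Dt_d:\Fix(d)\to D$ and $d_\Dt:\Fix(d)\to Y$ be the projections. Given a complex $\cE$ on $D$ and a morphism $s:\cE\to(d^{\op})^!K$, define
\[
\pair se:\ \Dt_d^*\cE\xrightarrow{s}\Dt_d^*(d^{\op})^!K\xrightarrow{\Ex}d_\Dt^!\Dt_Y^*K\xrightarrow{e}\om_{\Fix(d)}.
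\]
In particular, $s\in H^n(D,(d^{\op})^!K)$ gives $\pair se\in H^n(\Fix(d),\om)$.
\end{Emp}

\begin{Emp}\label{E:pull}
{\bf Pullback of kernels.} Let $[f]:c\to d$ be Cartesian.

\smallskip

(a) Put $K^f=(f\times1)^*(1\times f)^!K$, a decomposable complex on $X\times X$. By the K\"unneth formula, $\Ex:K^f\to(1\times f)^!(f\times1)^*K$ is an isomorphism. The two Cartesian squares
\begin{equation}\label{Eq:two}
\begin{CD}
X @>f>> Y @.\qquad\qquad C @>(c_r,fc_l)>> X\times Y\\
@V(f,1)VV @VV\Dt_YV \qquad\qquad @VgVV @VVf\times1V\\
Y\times X @>1\times f>> Y\times Y @.\qquad\qquad D @>d^{\op}>> Y\times Y
\end{CD}
\end{equation}
give morphisms
\begin{align*}
e^f&:\ \Dt_X^*K^f=(f,1)^*(1\times f)^!K\xrightarrow{\Ex}f^!\Dt_Y^*K\xrightarrow{e}\om_X,\\
s^f&:\ g^*\cE\xrightarrow{s}g^*(d^{\op})^!K\xrightarrow{\Ex}(c_r,fc_l)^!(f\times1)^*K\simeq(c^{\op})^!K^f.
\end{align*}

(b) The operations $s\mapsto\pair se$ and $s\mapsto s^f$ are natural in $\cE$ and commute with restriction to open substacks of $D$. They are also compatible with closed embeddings $\nu:D'\to D$. Namely, suppose that $s:\nu_!\cE'\to(d^{\op})^!K$ is adjoint to $s':\cE'\to(d^{\op}\nu)^!K$. Then, by pasting, $\pair se$ is adjoint to $\pair{s'}e$, and $s^f$ is adjoint to $s'^f$.
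\end{Emp}

\begin{Lem}\label{L:represent}
Let $Q$ be a compact object of $\Shv(Y)^{\ren}\otimes\Shv(Y)^{\ren}$, and let $K=\boxtimes(Q)$. Any $e:\Dt_Y^*K\to\om_Y$ and $s\in H^n(D,(d^{\op})^!K)$ define a class $x\in H^n\Tr(\Shv(Y)^{\ren},[d])$, and every class arises in this way. Moreover, $K$ is decomposable, and for every Cartesian morphism $[f]:c\to d$ we have
\[
\LT_d(x)=\pair se,\qquad \LT_c(\Tr([f]^*)x)=\pair{s^f}{e^f}.
\]
\end{Lem}

\begin{proof}
We recall the construction of $\LT_d$ from \cite[4.7, 4.8]{GV}. The unit of the self-duality of $\Shv(Y)^{\ren}$ is $u_Y=\boxtimes^R((\Dt_Y)_*\om_Y)$, where $\boxtimes^R$ is right adjoint to $\boxtimes$. The trace of $[d]$ is the value at $u_Y$ of the continuous functor
\[
\Phi_d=\on{ev}_Y\circ([d]\otimes\on{Id})\simeq\Gamma(D,(d^{\op})^!\boxtimes(-)).
\]
The map $\LT_d$ is induced by the counit $\boxtimes(u_Y)\to(\Dt_Y)_*\om_Y$, followed by base change.

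By adjunction, $e$ is the same as a morphism $Q\to u_Y$. We define $x$ to be the image of $s\in H^n\Phi_d(Q)$ in $H^n\Phi_d(u_Y)$. Since $u_Y$ is a filtered colimit of compact objects, all classes are obtained. The compact objects form the thick subcategory generated by the $A\otimes A'$ with $A,A'$ constructible, so $K$ is decomposable. The formula $\LT_d(x)=\pair se$ is now the definition of $\Ex$.

The functor dual to the right adjoint of $f^*$ is $\mathbb Df^*\mathbb D=f^!$, where $\mathbb D$ is Verdier duality. Hence, by the functoriality of traces \cite[3.2]{GKRV}, the map $\Tr([f]^*)$ is a composition
\[
\Phi_d(u_Y)\xrightarrow{\beta}\Phi_c((f^*\otimes f^!)u_Y)\xrightarrow{\gamma}\Phi_c(u_X).
\]
(This is written out in \cite[10.3]{GV} for smooth $f$; the description does not use smoothness.) Here $\beta$ is the value of a natural transformation $\Phi_d\to\Phi_c\circ(f^*\otimes f^!)$, which on $A\otimes A'$ is
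\[
\Hom(d_l^*\mathbb DA',d_r^!A)\to\Hom(c_l^*f^*\mathbb DA',c_r^!f^*A),\qquad u\mapsto\Ex\circ g^*(u).
\]
The map $\gamma$ comes from the morphism $(f^*\otimes f^!)u_Y\to u_X$ that sends a pairing $A\otimes A'\to\om_Y$ to the pairing $f^*A\otimes f^!A'\to f^!(A\otimes A')\to\om_X$.

Since $\Ex$ commutes with exterior products, the K\"unneth isomorphism $\boxtimes(f^*\otimes f^!)Q\simeq K^f$ identifies these two operations with $s\mapsto s^f$ and $e\mapsto e^f$, functorially in $(A,A')$. A natural transformation between exact functors of $Q$ is determined by its restriction to pairs $(A,A')$. Thus $\Tr([f]^*)x$ is the class defined by $((f^*\otimes f^!)Q,e^f,s^f)$, and the second formula follows from the first.
\end{proof}

\begin{Lem}\label{L:factor}
Let $[f]:c\to d$ be Cartesian. Suppose that its left square admits a diagonal $h:D\to X$, so that $d_l=fh$ and $c_l=hg$. Then $g_\Dt$ is an isomorphism, and it identifies $\pair se$ with $\pair{s^f}{e^f}$.
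\end{Lem}

\begin{proof}
Put $d'=(d_r,h)$ and $K'=(1\times f)^!K$, so that $(d^{\op})^!K=d'^!K'$. Both squares of the diagram
\[
\begin{CD}
\Fix(c) @>c_\Dt>> X\\
@V\Dt_cVV @VV\Dt_XV\\
C @>c^{\op}>> X\times X\\
@VgVV @VVf\times1V\\
D @>d'>> Y\times X
\end{CD}
\]
are Cartesian. Pasting the outer rectangle with the first square of \eqref{Eq:two} gives the square that defines $\Fix(d)$. Hence $g_\Dt$ is an isomorphism, and $\pair se$ is the composition
\[
(g\Dt_c)^*\cE\xrightarrow{s}(g\Dt_c)^*d'^!K'\xrightarrow{\Ex}c_\Dt^!(f,1)^*K'\xrightarrow{e^f}\om.
\]
By horizontal pasting, $s^f$ is $g^*(s)$ followed by $\Ex$ for the lower square. By vertical pasting, $\pair{s^f}{e^f}$ is therefore the same composition.
\end{proof}

\section{Deformation to the intrinsic normal cone}

\begin{Emp}\label{E:def}
{\bf The deformation space.} Let $f:X\to Y$ be a morphism of Artin stacks. The derived Weil restriction of $f$ along $Y\times\{0\}\to Y\times\A^1$ is an Artin $2$-stack. The schematic closure $M_f$ of $Y\times\Gm$ in its classical truncation is the deformation to the intrinsic normal cone; see \cite[Theorem~A and the discussion after it]{HKR} and \cite[Theorems~1.3 and 1.5]{AP}. We use the following properties.

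\smallskip

(M1) $M_f$ is flat over $\A^1$. Its points with values in a flat $\A^1$-scheme $S$, with fiber $S_0$ over $0$, are $Y(S)\times_{Y(S_0)}X(S_0)$. In particular, $M_f$ is functorial in $f$, equals $Y\times\Gm$ over $\Gm$, and receives a morphism $\iota:X\times\A^1\to M_f$.

\smallskip

(M2) The fiber $\fC_f$ over $0$ is a closed substack of the normal sheaf $\fN_f=\mathbb V(L_f[-1])$, stable under scaling by $\A^1$. The fiber of $\iota$ over $0$ is the zero section $z:X\to\fC_f$. The maps between normal cones given by (M1) are restrictions of the linear maps defined by cotangent complexes.

\smallskip

(M3) Let $h:U\to V$ map to $f$ by smooth (resp.\ smooth surjective) morphisms $U\to X$ and $V\to Y$. Then $M_h\to M_f$ is smooth (resp.\ smooth surjective). Every $f$ has such a surjective chart in which $h$ is a closed embedding of affine schemes, and then $M_h$ is the usual deformation to the normal cone.

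\smallskip

A flat Artin stack over $\A^1$ is determined by its points with values in flat schemes. So (M1) also implies:

\smallskip

(M4) If $f$ is the fiber product of $f_1\to f_0\leftarrow f_2$, then $M_f$ is the schematic closure in $M_{f_1}\times_{M_{f_0}}M_{f_2}$ of the part over $\Gm$.
\end{Emp}

\begin{Emp}\label{E:defcorr}
{\bf Deformation of correspondences.} Let $[f]:c\to d$ be Cartesian. By functoriality we get a correspondence $\wt d:M_g\to M_f\times_{\A^1}M_f$ over $\A^1$. It equals $d\times\Gm$ over $\Gm$, and we denote its fiber over $0$ by $\fd:\fC_g\to\fC_f\times\fC_f$.

By (M4), $M_g$ is closed in $M_f\times_YD$. Hence $M_g\times_{M_f}(X\times\A^1)$ is a closed substack of $C\times\A^1$. It contains $C\times\A^1$, so the two are equal. Thus $[\iota]:c\times\A^1\to\wt d$ is Cartesian, and so is its fiber $[z]:c\to\fd$. Again by (M4), $M_{g_\Dt}$ is a closed substack of $\Fix(\wt d)$.
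\end{Emp}

\begin{Emp}\label{E:sp}
{\bf Specialization.}

\smallskip

(a) A {\em degeneration} of $P$ is a stack over $\A^1$ that is identified with $P\times\Gm$ over $\Gm$. Morphisms of degenerations are required to be constant over $\Gm$. Nearby cycles at $0$ define a functor $\spe$ from constructible complexes on $P$ to those on the fiber $P_0$ over $0$. It commutes with smooth pullbacks and is the identity for the constant degeneration.

For a morphism of degenerations extending $a$, we have natural morphisms $a_0^*\spe\to\spe a^*$ and $\spe a^!\to a_0^!\spe$. In particular, we have $\La\to\spe\La$ and $\spe\om\to\om$, and hence a map $\spe:\Gamma(P,\om)\to\Gamma(P_0,\om)$.

\smallskip

(b) For a Cartesian square of degenerations extending \eqref{Eq:square}, the two compositions
\begin{gather*}
b_0'^*\spe a^!\to\spe b'^*a^!\xrightarrow{\Ex}\spe a'^!b^*\to a_0'^!\spe b^*,\\
b_0'^*\spe a^!\to b_0'^*a_0^!\spe\xrightarrow{\Ex}a_0'^!b_0^*\spe\to a_0'^!\spe b^*
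\end{gather*}
coincide. Indeed, $\spe$ is composed of $*$-pullbacks and a $*$-pushforward along changes of the base $\A^1$. For a pullback the assertion is the pasting property of $\Ex$, and for a pushforward it follows from this by adjunction (compare \cite[1.3]{Va1}).

\smallskip

(c) By Gabber's theorems \cite[4.2, 4.7]{Il}, $\spe$ commutes with Verdier duality and with exterior products, where products of degenerations are taken over $\A^1$. Both assertions are local in the smooth topology, so they hold for stacks.
\end{Emp}

\begin{Lem}\label{L:verdier}
Let $A$ be constructible on $Y$, and let $\spe A$ be its specialization to $\fC_f$.

\smallskip

\noindent{\em(a)} The morphisms $z^*\spe A\to f^*A$ and $f^!A\to z^!\spe A$ are isomorphisms.

\smallskip

\noindent{\em(b)} Let $\mu:\fC_f\times\Gm\to\fC_f$ be the action. Then $\mu^*\spe A$ lies in the thick subcategory generated by the $A'\boxtimes\cL$, where $A'$ is constructible and $\cL$ is a tame local system on $\Gm$.
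\end{Lem}

\begin{proof}
For a closed embedding of schemes, Verdier \cite[\S8]{Ve} proved that $z^*\spe A\to f^*A$ is an isomorphism and that $\spe A$ is monodromic. The latter means that the cohomology sheaves of $\mu^*\spe A$ are lisse and tame on each geometric fiber of the projection $\on{pr}:\fC_f\times\Gm\to\fC_f$. By (M3), both statements hold for every $f$. The second morphism in (a) is dual to the first.

For (b), let $\cG$ be a constructible sheaf on $\fC_f\times\Gm$ which is fiberwise lisse and tame. We show that $\cG$ is a finite extension of sheaves $A'\boxtimes\cL$. For $\cL$ tame of rank one, put $\cG_\cL=R^2\on{pr}_!(\cG\otimes\cL^{-1})$. By base change, the adjunction morphism $\cG\to\cG_\cL\boxtimes\cL$ is, on each fiber, the projection to the largest quotient that is a multiple of $\cL$. So it is surjective, and its kernel is again fiberwise lisse and tame.

Let $\xi$ be a generic point of the closure of the support of $\cG|_{\fC_f\times\{1\}}$. The tame fundamental group of $\Gm$ is abelian and does not depend on the algebraically closed ground field. So we can choose $\cL$ with $(\cG_\cL)_\xi\ne0$, and passing to the kernel lowers the rank at $\xi$. After finitely many steps the closure of the support shrinks, and we conclude by Noetherian induction.
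\end{proof}

\begin{Emp}\label{E:spker}
{\bf Specialization of kernels.} Let $(K,e)$ be a kernel on $Y$ and let $s\in H^n(D,(d^{\op})^!K)$. Put $K_0=\spe K$, using the degeneration $M_f\times_{\A^1}M_f$. By \ref{E:sp}(c), $K_0$ lies in the thick subcategory generated by the complexes $\spe A\boxtimes\spe A'$. Define
\begin{gather*}
e_0:\ \Dt^*K_0\to\spe\Dt^*K\xrightarrow{e}\spe\om\to\om,\\
s_0:\ \La\to\spe\La\xrightarrow{s}\spe(d^{\op})^!K[n]\to(\fd^{\op})^!K_0[n].
\end{gather*}
\end{Emp}

\begin{Prop}\label{P:spker}
We have $\pair{s_0}{e_0}=\spe\pair se$ and $\pair{s_0^z}{e_0^z}=\pair{s^f}{e^f}$.
\end{Prop}

\begin{proof}
The first equality is \ref{E:sp}(b) for the square that defines $\Fix(\wt d)$. For the second, consider the diagram
\[
\begin{CD}
(z\times1)^*(1\times z)^!K_0 @<<< (z\times1)^*\spe(1\times f)^!K @>>> (f\times1)^*(1\times f)^!K\\
@V\Ex VV @. @VV\Ex V\\
(1\times z)^!(z\times1)^*K_0 @>>> (1\times z)^!\spe(f\times1)^*K @<<< (1\times f)^!(f\times1)^*K,
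\end{CD}
\]
whose middle terms use the degenerations $M_f\times X$ and $X\times M_f$. The horizontal arrows are isomorphisms. Indeed, it is enough to check this for $K=A\boxtimes A'$, where it follows from \ref{E:sp}(c) and Lemma~\ref{L:verdier}(a). The diagram commutes by \ref{E:sp}(b). So both rows define the same isomorphism $K_0^z\simeq K^f$.

By \ref{E:defcorr}, both squares \eqref{Eq:two} extend to Cartesian squares of degenerations, with $f$ replaced by $\iota$. By \ref{E:sp}(b) for the first square, the top row takes $e_0^z$ to $e^f$. By \ref{E:sp}(b) for the second square, the bottom row takes $s_0^z$ to $s^f$.
\end{proof}

\section{Rescaled correspondences and the pullback map}

In this section $[f]:c\to d$ is Cartesian and $B\subseteq\Fix(c)$ is open.

\begin{Emp}\label{E:rescale}
{\bf Notation.} Consider the correspondences
\[
\fd_\A:\fC_g\times\A^1\to\fC_f\times\fC_f,\quad(v,t)\mapsto(t\cdot\fd_l(v),\fd_r(v)),
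\]
and $c_\A:C\times\A^1\to C\xrightarrow{c}X\times X$. Let $\fd_a$ be the restriction of $\fd_\A$ to $t=a$, so that $\fd_1=\fd$. The zero sections form a Cartesian morphism $[z]:c_\A\to\fd_\A$.

Let $\fF$ be the part of $\Fix(\fd_\A)$ that lies over $B\times\A^1\subseteq\Fix(c_\A)$. The projection $p:\fF\to B\times\A^1$ has a zero section, again denoted by $z$. Put $W=(B\times\A^1)\sm\Sigma$.
\end{Emp}

\begin{Prop}\label{P:fixed}\hfill

\noindent{\em(a)} The set $\Sigma$ is closed in $B\times\A^1$.

\smallskip

\noindent{\em(b)} Let $W^0\subseteq W$ be the largest open substack over which $z$ is a surjective closed embedding. Then $W^0$ is dense in $W$ and contains $B\times\{0\}$. If $(y,1)\in W$ and $g_\Dt$ is unramified at $y$, then $(y,1)\in W^0$.

\smallskip

\noindent{\em(c)} The isomorphism $p_!\La\simeq\La$ over $W^0$ defined by $z$ extends uniquely to $W$.
\end{Prop}

\begin{proof}
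{\bf Step 1. A local model.} Fix a $k$-point $(y,a)\notin\Sigma$. Choose a smooth morphism $B'\to B$ from an affine scheme, and a point over $y$, also denoted by $y$. After shrinking $B'$, we can represent the pullbacks of $L_g$ and $L_f$ by bounded above complexes of finite free modules, with the differentials in degrees $\ge-2$ vanishing at $y$. The dual complexes begin, in degrees $-1,0,1$, with
\[
G\to T\xrightarrow{\partial}N_g,\qquad G'\to T'\xrightarrow{\partial'}N_f.
\]
The legs of $[f]$ induce chain maps $n_l,n_r$ from the first complex to the second.

Since $[f]$ is Cartesian, the cone of $c_r^*L_f\to L_g$ lies in degrees $\le-2$ (see \cite[B.1(a)]{GV}). Hence at $y$ the map $n_r$ is bijective in degrees $-1,0$ and injective in degree $1$. After shrinking $B'$, this holds at all points. We use $n_r$ to identify $G=G'$ and $T=T'$; then $\partial'=n_r\partial$.

The stack $\fN_g$ is the quotient of the scheme of cycles in $N_g$ by $[T/G]$. Let $E\subseteq N_g$ be the preimage of $\fC_g$. It is a closed subcone, stable under translation by $\partial T$, and its fiber at $y$ is $E_y$. Over $B'\times\A^1$ consider the chain map $\phi=n_r-tn_l$, with components $\phi_G,\phi_T,\phi_N$, and put
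\[
\fF'=\{(v,w)\in E\times T\mid\phi_Nv=\partial'w\}.
\]
By (M2), $\fF$ is the intersection of $\fC_g$ with the fiber of $\phi:\fN_g\to\fN_f$. Writing out the mapping fiber of $\phi$, we see that $\fF'\to\fF$ is a torsor under the vector bundle stack $[(T\oplus G)/G]$, of rank $r=\on{rk}T$. Here $G$ maps to $T\oplus G$ by the differential and $\phi_G$, and $w'\in T$ acts by $(v,w)\mapsto(v+\partial w',w+\phi_Tw')$.

\smallskip

{\bf Step 2. The projection to $T$.} Let $O\subseteq B'\times\A^1$ be the set of points at which $\phi_N$ kills no nonzero vector of $E$. It is open, since the projectivization of $E$ is proper. It contains $(y,a)$, because $(y,a)\notin\Sigma$ and the differentials vanish at $y$.

Consider a geometric point of $O$. The map $\phi_N$ sends the subspace $\partial T\subseteq E$ injectively to $\partial'T=n_r(\partial T)$. These spaces have the same dimension, so $\phi_N:\partial T\to\partial'T$ is bijective. Thus for every $w$ there is a unique $v_0\in\partial T$ with $\phi_Nv_0=\partial'w$. If $v\in E$ is any solution, then $v-v_0$ lies in $E\cap\ker\phi_N$, so $v=v_0$.

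This has two consequences. First, every $v\in E$ with $\phi_Nv\in\partial'T$ lies in $\partial T$. This says that $O$ does not meet the preimage of $\Sigma$, and (a) follows. Second, the projection $\fF'\to T$ is bijective on geometric points over $O$. It is a homogeneous morphism of cones, and the preimage of the zero section is the zero section as a set, so it is finite. Hence it is a universal homeomorphism.

The trace maps for the torsor $\fF'\to\fF$ and for the bundle $T\to O$ now give, over $O$, an isomorphism
\begin{equation}\label{Eq:local}
p_!\La\simeq(\fF'\to O)_!\La[2r]\simeq(T\to O)_!\La[2r]\simeq\La.
\end{equation}

{\bf Step 3. Comparison with the zero section.} Let $O^0\subseteq O$ be the locus where $\phi_G$ and $\phi_T$ are invertible. Their determinants are polynomials in $t$ with constant term $1$. So $O^0$ is dense in $O$ and contains all points of $O$ with $t=0$.

Over $O^0$ we have $[(T\oplus G)/G]\simeq T$. The base change of $z$ to $\fF'$ is the map $T\to\fF'$, $w'\mapsto(\partial w',\phi_Tw')$. Its composition with the universal homeomorphism $\fF'\to T$ is the linear automorphism $\phi_T$. Hence $z$ is a surjective closed embedding over $O^0$. Trace maps commute with base change and are invariant under automorphisms, so \eqref{Eq:local} agrees over $O^0$ with the isomorphism defined by $z$.

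The images of the sets $O$ cover $W$. Thus $p_!\La|_W$ is a local system of rank one, and $W^0$ is dense and contains $B\times\{0\}$. An isomorphism of local systems is determined by its restriction to a dense open substack. So the isomorphisms \eqref{Eq:local} glue, which proves (c).

Finally, let $a=1$. Points with values in $k[\epsilon]$ commute with fiber products. Hence, at $(y,1)$, the kernel of $\phi_G$ is the space of infinitesimal automorphisms of $y$ in its fiber of $g_\Dt$, and the kernel of $\phi_T$ is a quotient of the tangent space of that fiber. If $g_\Dt$ is unramified at $y$, both kernels vanish, so $(y,1)\in O^0$.
\end{proof}

\begin{Emp}\label{E:constr}
{\bf Construction of $g_\Dt^*$.} For a complex $\cE$ on $W$, Proposition~\ref{P:fixed}(c) and the projection formula give an isomorphism
\[
p_!:\Hom(p^*\cE,\om_{\fF|_W})\simeq\Hom(\cE\otimes p_!\La,\om_W)\simeq\Hom(\cE,\om_W).
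\]
The same holds over each fiber $t=a$, compatibly with the closed embedding of that fiber. If $1\notin\Sp(B)$, then $B\times\{1\}\subseteq W$, and we define
\[
g_\Dt^*:\ \Gamma(\Fix(d),\om)\xrightarrow{\spe}\Gamma(\Fix(\fd),\om)\to\Gamma(\fF|_{t=1},\om)\xrightarrow{p_!}\Gamma(B,\om).
\]
This follows the pattern of virtual pullbacks \cite{BF,Ma}.
\end{Emp}

\begin{Emp}
\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
Suppose that $g_\Dt|_B$ is unramified. By Proposition~\ref{P:fixed}(b), $z$ identifies $\fF|_{t=1}$ with $B$ up to nilpotents. By \ref{E:defcorr}, the normal cone of $g_\Dt|_B$ is closed in $\fF|_{t=1}$, so it is supported on its zero section.

Smooth-locally on the target and \'etale-locally on the source, $g_\Dt|_B$ is a closed embedding, with ideal $I$ say. The condition on the normal cone means that $I^m=I^{m+1}$ for large $m$. By Nakayama's lemma, $I$ is nilpotent near the closed subscheme that it defines (compare \cite[Lemma~4.2]{Va2}). Hence the base change $h$ of $g_\Dt|_B$ to $\Fix(d)_{\red}$ is \'etale, and its source is $B_{\red}$.

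Let $\wt F\subseteq\Fix(\wt d)$ be the open substack obtained by deleting those points over $0$ that do not lie over $B$. By (M4), $M_h\to\wt F$ is a closed embedding, and it is surjective both over $\Gm$ and over $0$. By (M3), $\iota:B_{\red}\times\A^1\to M_h$ is smooth. It equals $h$ over $\Gm$ and $z$ over $0$, so it is \'etale.

Thus, up to nilpotents, $B\times\A^1\to\wt F$ is an \'etale morphism of degenerations. Specialization commutes with \'etale pullback and is the identity for $B\times\A^1$. So $g_\Dt^*=z^*\circ\spe$ is the \'etale pullback along $g_\Dt|_B$.
\end{proof}
\end{Emp}

\section{The polylogarithm and residues}

Let $j:\Gm\to\A^1$ and $i_a:\{a\}\to\A^1$ be the embeddings. As everywhere, $j_*$ is the derived functor.

\begin{Emp}\label{E:pol}
{\bf The polylogarithm class.} Let $\cL$ be a tame local system on $\Gm$, and let $\overline\cL$ be the extension by zero of $j_*\cL$ to $\PP^1$. Then $\Gamma(\PP^1,\overline\cL)=0$. Indeed, we may assume that $\cL$ has rank one. A nontrivial Kummer sheaf has $j_*\cL=j_!\cL$ and no cohomology, while for $\cL=\La$ the complex in question is dual to a shift of $\Gamma(\A^1,j_!\La)=0$. Hence the coboundary map
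\[
H^1(\PP^1\sm\{1\},\overline\cL)\to H^2_{\{1\}}(\PP^1,\overline\cL)=\cL_1
\]
is an isomorphism. We let $\pol_v$ be the class that maps to $v\in\cL_1$.

For $\cL=\La$ and $v=1$ it is $\pm\dlog(1-t^{-1})$. For unipotent $\cL$, this is the characterization by residues of the polylogarithm of Beilinson and Deligne \cite{BD}.
\end{Emp}

\begin{Emp}\label{E:res}
{\bf Residues.} Let $B$ be a stack, and let $\Sigma\subseteq B\times\A^1$ be a closed substack that does not meet $t=0$ or $t=1$. Let $W$ be its complement, and let $\pi:\Sigma\to B$ and $q:W\to B$ be the projections.

\smallskip

(a) The closure $\overline\Sigma\subseteq B\times\PP^1$ is proper over $B$ and does not meet $t=1$. So $\pol_v$ pulls back to a class in $H^1(\overline\Sigma,t^*\overline\cL)=H^1(B,\pi_!t^*\cL)$. For $\rho:t^*\cL\to\om_\Sigma[m+1]$ we define $\pi_!(\pol_v\cap\rho)\in H^{m+2}(B,\om)$ as the composition
\[
\La_B\xrightarrow{\pol_v}\pi_!t^*\cL[1]\xrightarrow{\rho}\om_B[m+2].
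\]

(b) Let $\alpha:t^*j_*\cL\to\om_W[m]$. Its {\em residue} $\res(\alpha):t^*\cL\to\om_\Sigma[m+1]$ is its boundary in the localization sequence. Equivalently, it is adjoint to the composition of the connecting morphism $\pi_!t^*\cL\to q_!t^*j_*\cL[1]$ with $\alpha$. The residue makes sense for a morphism defined only on $W\cap\{t\ne0\}$, and it vanishes if that morphism extends across $\Sigma$.

\smallskip

(c) View $v\in\cL_1$ as a morphism $(i_1)_*\La\to j_*\cL[2]$. The composition $\alpha\circ t^*(v)$ is a class $\alpha(v)\in H^{m+2}(B,\om)$.
\end{Emp}

\begin{Lem}\label{L:residue}
We have $\alpha(v)=\pi_!(\pol_v\cap\res(\alpha))$. If $t$ takes only finitely many values on $\Sigma$, then $\pi_!(\pol_v\cap\rho)=0$ for every $\rho$.
\end{Lem}

\begin{proof}
Since $\overline\cL$ vanishes at $\infty$, the group $H^2(B,q_!t^*j_*\cL)$ is the relative cohomology $H^2(B\times\PP^1,\overline\Sigma;t^*\overline\cL)$. The class $\alpha(v)$ is obtained by applying $\alpha$ to the image of $t^*(v)$ in this group.

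Put $O=B\times(\PP^1\sm\{1\})$. By definition, $t^*(v)\in H^2(B\times\PP^1,O;t^*\overline\cL)$ is the coboundary of $t^*\pol_v\in H^1(O,t^*\overline\cL)$. As $\overline\Sigma\subseteq O$, its image is the coboundary of $t^*\pol_v|_{\overline\Sigma}$. Applying $\alpha$, we get the formula.

If $t(\Sigma)$ is finite, then $t(\overline\Sigma)$ is a finite subset of $\Gm$. A local system on such a set has no $H^1$, so the pullback of $\pol_v$ to $\overline\Sigma$ vanishes.
\end{proof}

\section{Proof of the main theorems}

Assume that $1\notin\Sp(B)$, and let $x\in H^n\Tr(\Shv(Y)^{\ren},[d])$. Represent $x$ by $(K,e,s)$ as in Lemma~\ref{L:represent}, and form $(K_0,e_0,s_0)$ as in \ref{E:spker}. By Lemma~\ref{L:represent}, Proposition~\ref{P:spker} and \ref{E:constr},
\begin{equation}\label{Eq:defect}
g_\Dt^*\LT_d(x)-\LT_c(\Tr([f]^*)x)|_B=p_!\pair{s_0}{e_0}-\pair{s_0^z}{e_0^z}|_B.
\end{equation}

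\begin{Emp}\label{E:family}
{\bf Local terms of the rescaled correspondences.}

\smallskip

(a) Let $\cT=t_*(\fd_\A^{\op})^!K_0$, where $t:\fC_g\times\A^1\to\A^1$ is the projection. This is a bounded below complex on $\A^1$. By base change,
\[
i_a^!\cT\simeq\Gamma(\fC_g,(\fd_a^{\op})^!K_0).
\]
So a class $\sigma\in H^m(\fC_g,(\fd_a^{\op})^!K_0)$ is the same as a morphism $\hat\sigma:(i_a)_*\La\to\cT[m]$.

\smallskip

(b) The cohomology sheaves of $j^*\cT$ are tame local systems. Indeed, this property is stable under cones and direct summands, so by \ref{E:spker} we may replace $K_0$ by $\spe A\boxtimes\spe A'$. Over $\Gm$ we have $\fd_\A^{\op}=(1\times\mu)\circ(\fd^{\op}\times1)$, and $\mu^!=\mu^*[2]$. By Lemma~\ref{L:verdier}(b), the restriction of $(\fd_\A^{\op})^!K_0$ to $\fC_g\times\Gm$ lies in the thick subcategory generated by complexes $A''\boxtimes\cL'$, with $A''$ constructible and $\cL'$ tame. Finally, $t_*(A''\boxtimes\cL')=\Gamma(\fC_g,A'')\otimes\cL'$.

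\smallskip

(c) Put $\cL=\mathcal H^{n-2}(j^*\cT)$. By (b) and purity, $H^n(i_1^!\cT)=\cL_1$. Let $v\in\cL_1$ correspond to $s_0$. The groups $\on{Ext}^i$ between local systems on $\Gm$ vanish for $i\ge2$. Hence we can choose a morphism
\[
\psi:\cL[2-n]\to j^*\cT
\]
that induces the identity on $\mathcal H^{n-2}$. Then $j^*\hat s_0=\psi\circ v$.

\smallskip

(d) Let $S:t^*\cT\to(\fd_\A^{\op})^!K_0$ be the counit. Applying \ref{E:kernel}, \ref{E:pull} and \ref{E:constr}, we get morphisms
\[
\alpha'=p_!\pair S{e_0}:t^*\cT\to\om_W,\qquad\alpha''=\pair{S^z}{e_0^z}:t^*\cT\to\om_{B\times\A^1}.
\]
The first one is the family of local terms of the correspondences $\fd_t$. We define
\[
\rho=\res(\alpha'\circ t^*\psi)\in H^{n-1}(\Sigma,t^*\cL^\vee\otimes\om_\Sigma).
\]
The data $(\cL,v,\rho)$ depend on the choices made, but Theorem~\ref{T:defect} holds for any choice.
\end{Emp}

\begin{Emp}
\begin{proof}[Proof of Theorem~\ref{T:defect}]
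Put $\delta=\alpha'-\alpha''|_W$. Let $a\in\{0,1\}$, so that $B\times\{a\}\subseteq W$, and let $\sigma$ be as in \ref{E:family}(a). The composition $S\circ t^*\hat\sigma$ is adjoint to $\sigma$. By \ref{E:pull}(b), we therefore have
\begin{equation}\label{Eq:fiber}
\delta\circ t^*\hat\sigma=p_!\pair\sigma{e_0}-\pair{\sigma^z}{e_0^z}|_B\quad\text{in }H^m(B,\om),
\end{equation}
where the right side is formed for the Cartesian morphism $[z]:c\to\fd_a$.

Take $a=0$. The left leg of $\fd_0$ is the composition $\fC_g\to C\xrightarrow{c_l}X\xrightarrow{z}\fC_f$, so Lemma~\ref{L:factor} applies to $[z]:c\to\fd_0$. Moreover, $B\times\{0\}\subseteq W^0$, so over $t=0$ the map $p_!$ is the identification given by $z$. Hence \eqref{Eq:fiber} vanishes for every $\sigma$.

The complex $i_0^!\cT$ is a direct sum of shifts of $\La$. It follows that $\delta$ vanishes on the first term of the exact triangle
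\[
t^*(i_0)_*i_0^!\cT\to t^*\cT\to t^*j_*j^*\cT.
\]
So $\delta$ factors through a morphism $\overline\delta:t^*j_*j^*\cT\to\om_W$. Put
\[
\alpha=\overline\delta\circ t^*j_*\psi:\ t^*j_*\cL\to\om_W[n-2].
\]

Now take $a=1$ and $\sigma=s_0$. By \ref{E:family}(c) we have $\alpha(v)=\delta\circ t^*\hat s_0$. By \eqref{Eq:fiber} and \eqref{Eq:defect}, this is the defect of $x$. On the other hand, away from $t=0$ we have $\alpha=(\alpha'-\alpha'')\circ t^*\psi$, and $\alpha''$ extends across $\Sigma$. Hence $\res(\alpha)=\rho$, and Lemma~\ref{L:residue} gives the theorem.
\end{proof}
\end{Emp}

\begin{Emp}
\begin{proof}[Proof of Theorem~\ref{T:main}(b),(c)]
If $\Sp(B)$ is finite, then so is $t(\Sigma)$. The defect then vanishes by Theorem~\ref{T:defect} and Lemma~\ref{L:residue}. This proves (b).

The fibers of $\pi$ are closed subsets of $\A^1$ that do not contain $0$. So they are finite, and $\dim\Sigma\le\dim B$. The class $\rho$ lies in the dual of $H_c^{1-n}(\Sigma,t^*\cL)$. This group vanishes when $1-n>2\dim\Sigma$, and in particular when $n\le-2\dim B$. This proves (c).
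\end{proof}
\end{Emp}

\section{Sharpness and applications}

\begin{Emp}
\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Let $Y=\A^1$, with coordinate $u$. Consider the correspondence
\[
\bar d:\A^2\to Y\times Y,\qquad\bar d_l(u,\lambda)=\lambda u,\quad\bar d_r(u,\lambda)=u.
\]
Put $A=j_!\La$ and $K=A\boxtimes\mathbb DA$, and let $e$ be the evaluation map. The sheaf $\bar d_l^*A$ is the extension by zero of the constant sheaf on $\Gm^2$, and $\bar d_r^!A=\bar d_r^*A[2]$. Therefore
\[
H^{-1}(\A^2,(\bar d^{\op})^!K)=\Hom(\bar d_l^*A,\bar d_r^!A[-1])=H^1(\Gm^2,\La).
\]
Let $s$ be the class $\dlog u$. We compute $\pair se\in H^{-1}(\Fix(\bar d),\om)$ directly.

The scheme $\Fix(\bar d)=\{u(\lambda-1)=0\}$ is a union of two lines that meet at the point $o=(0,1)$. The map $\bar d^{\op}$ restricts to an automorphism of $\Gm^2$, on which $K=\La[2]$. Hence the restriction of $\pair se$ to $\{\lambda=1,\,u\ne0\}$ is $\pm\dlog u$, which has residue $\pm1$ at $o$.

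The boundary map $H^{-1}(\Fix(\bar d)\sm\{o\},\om)\to H^0(\{o\},\om)$ is the sum of the residues on the two branches, and it kills classes defined on all of $\Fix(\bar d)$. So the restriction of $\pair se$ to $\{u=0,\,\lambda\ne1\}$ has residue $\mp1$ at $o$. Since $H^1(\A^1\sm\{1\},\La)$ is spanned by $\dlog(1-\lambda)$, this restriction equals $\mp\dlog(1-\lambda)$.

Suppose that $\cS$ is cofinite and $1\notin\cS$. Let $d$ be the restriction of $\bar d$ to $\A^1\times\cS$, and let $c$ be the restriction of $d$ to $X=\{0\}$. Then $[f]:c\to d$ is Cartesian and $\Fix(c)=\Fix(d)=\cS$. The only normal eigenvalue at a point $\lambda\in\cS$ is $\lambda$ itself. Let $x$ be the class defined by $(K,e,s)$. By Lemma~\ref{L:represent},
\[
\LT_d(x)=\mp\dlog(1-\lambda)|_{\cS}.
\]
This class is nonzero, since its residue at $\lambda=1$ is nonzero. But $f^*A=0$, so $K^f=0$ and $\LT_c(\Tr([f]^*)x)=0$.

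Now suppose that $1\in\cS$. Let $d$ be the disjoint union of the restriction of $\bar d$ to $\A^1\times(\cS\sm\{1\})$ and the correspondence $u\mapsto(u+u^2,u)$. The latter has a single fixed point, with normal eigenvalue $1$. The local term of the constant sheaf at this point is the intersection multiplicity of the graph with the diagonal, which is $2$. After restriction to $\{0\}$ the local term is $1$.
\end{proof}
\end{Emp}

\begin{Emp}
\begin{proof}[Proof of Corollary~\ref{C:main}]
(a) Invariance of $Z$ means that $c|_Z\to c$ is Cartesian. For this morphism, $\fd_t$ is the rescaled correspondence $N_Z(c)_t$ on the usual normal cone. By \cite[Definition~4.4]{Va2}, having no almost fixed points means the following: the set of $t$ for which $N_Z(c)_t$ has a fixed point outside the zero section is finite and does not contain $1$. This set is $t(\Sigma)$, so Theorem~\ref{T:main}(a),(b) applies with $B=\Fix(c|_Z)$.

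\smallskip

(b) By Theorem~\ref{T:main}(a), $\Fix(c|_Z)$ is open and closed in $\Fix(c)$ up to nilpotents, and its complement is $\Fix(c|_U)$. In particular, the pushforward on Borel--Moore homology from $\Fix(c|_U)$ to $\Fix(d)$ is defined.

Let $x'\in H^n\Tr(\Shv(X)^{\ren},[c])$ be the $!$-pushforward of a class $x$ on $U$. By \cite[Lemma~3.9]{GV}, the restriction of $x'$ to $Z$ is zero and its restriction to $U$ is $x$. By part (a) and \cite[Theorem~0.4(b)(i)]{GV}, the class $\LT_c(x')$ is zero on $\Fix(c|_Z)$ and equals $\LT_{c|_U}(x)$ on $\Fix(c|_U)$. It remains to apply \cite[Theorem~0.4(a)]{GV} to $[f]$.

\smallskip

(c) The set $t(\Sigma)\subseteq\A^1$ is closed and does not contain $0$. So it is finite.

\smallskip

(d) Frobenius kills tangent vectors and infinitesimal automorphisms. It also kills the spaces $N_{f,y}$. Indeed, they are quotients of the normal spaces of a chart $U\subseteq V$ defined over $\mathbb F_q$, and Frobenius maps the ideal of $U$ into its square. So for the twisted correspondences the map $n_l$ vanishes on cohomology in degrees $-1,0,1$. Hence $g_\Dt$ is unramified and every normal eigenvalue is $0$. Theorem~\ref{T:main}(a),(b) now applies to the whole stack of fixed points.
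\end{proof}
\end{Emp}

\end{document}
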